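\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.0cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Lip}{\textnormal{Lip}(S^{n-1})}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Integral representation of continuous valuations on $\Lip$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We prove that every continuous valuation on the Lipschitz functions on the unit sphere is, on each bounded set, the integral of a Borel function of $x$, $u(x)$ and $\nabla u(x)$. No invariance is assumed. A single integrand serves for the whole space when the valuation is uniformly continuous on bounded sets, but not in general. As an application, we classify all continuous, dot product invariant valuations.

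\tableofcontents

\section{Introduction}

A real function $\nu$ on a family of sets is called a \emph{valuation} if $\nu(A\cup B)+\nu(A\cap B)=\nu(A)+\nu(B)$ whenever the four sets belong to the family. The classical case is that of convex bodies, for which we refer to \cite[Chapter 6]{Schneider}. With the pointwise maximum and minimum in place of union and intersection, a functional $\mu$ on a lattice of functions is a valuation if
$$
\mu(u\vee v)+\mu(u\wedge v)=\mu(u)+\mu(v)
$$
for all $u,v$. A survey of this more recent theory is contained in \cite{Ludwig}.

Linear functionals and integral functionals are valuations. The basic problem for a given function space is therefore a nonlinear Riesz representation problem: is every continuous valuation an integral? Rotation invariant valuations on Lebesgue spaces over the sphere were treated by Klain \cite{Klain} and Tsang \cite{Tsang}. For continuous functions, Tradacete and Villanueva \cite{TV} solved the problem without any invariance. They showed that every continuous valuation on the non-negative functions in $C(S^{n-1})$ is uniformly continuous on bounded sets and has the form $\int K(x,u(x))\,d\nu(x)$, with a finite measure $\nu$ and a Carath\'eodory function $K$. A measure-valued version was obtained in \cite{ILTV}.

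On $\Lip$ the gradient enters, and the results in the literature rely on symmetry. Colesanti, Pagnini, Tradacete and Villanueva \cite{CPTV1} introduced the convergence $\tau$ recalled in Section \ref{s:prel}. They proved that the continuous valuations which are rotation invariant and \emph{dot product invariant}, that is, unchanged when a linear function is added to $u$, are spanned by
\begin{equation}\label{three}
1,\qquad \int_{S^{n-1}}u\,dx,\qquad \int_{S^{n-1}}\big[(n-1)u^2-|\nabla u|^2\big]dx .
\end{equation}
In \cite{CPTV2} they asked for an integral representation under rotation invariance alone, and found one for $n=2$ on piecewise linear functions. Under dot product invariance alone, Colesanti, Knoerr and Pagnini \cite{CKP} showed that only the degrees of homogeneity $0$, $1$, $2$ occur, and described a dense subspace in each degree.

In this paper we remove both invariance assumptions. Write $S=S^{n-1}$, with $n\ge2$, and
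$$
\B_R=\{u\in\Lip:\ |u|\le R,\ |\nabla u|\le R\ \text{a.e.}\},\qquad Du(x)=\nabla u(x)+u(x)x\in\R^n .
$$
The vector $Du(x)$ carries the same information as the pair $(u(x),\nabla u(x))$. By a \emph{Lagrangian} we mean a Borel function $F\colon S\times\R^n\to\R$, and we set
$$
I_F(u)=\int_SF(x,Du(x))\,dx ,
$$
where $dx$ is the Hausdorff measure $H^{n-1}$. We say that $F$ \emph{represents} $\mu$ on a set of functions if, for every $u$ in the set, this integral converges absolutely and equals $\mu(u)$. Our main result is the following.

\begin{thm}\label{main}
Every continuous valuation $\mu\colon\Lip\to\R$ is represented on each set $\B_R$ by a Lagrangian. More precisely, for every $R>0$ and every $c<\inf_{\B_{2R}}\mu$ there is a Lagrangian $F\ge0$ such that
$$
\mu(u)=c+\int_SF(x,Du(x))\,dx\qquad\text{for every }u\in\B_R .
$$
\end{thm}

In contrast with \cite{TV}, no singular measure is needed. Even $u\mapsto K(u(x_0))$, with $K$ merely continuous, is an integral with respect to $H^{n-1}$. The Lagrangian is not unique, and we do not give pointwise conditions on it that are equivalent to continuity.

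The next two results address the dependence of $F$ on $R$. For a Lagrangian $F$ put
$$
[F]_R=\sup_{u\in\B_R}\int_S|F(x,Du(x))|\,dx .
$$
Call $F$ \emph{regular} if for all $R,\varepsilon>0$ there is a continuous Lagrangian $H$ with $[F-H]_R<\varepsilon$.

\begin{thm}\label{uniform}
A functional $\mu\colon\Lip\to\R$ is a valuation which is uniformly continuous on bounded sets if and only if it is represented on all of $\Lip$ by a regular Lagrangian.
\end{thm}

\begin{thm}\label{counter}
For every $n\ge2$ there is a continuous valuation which is not represented on all of $\Lip$ by any Lagrangian.
\end{thm}

Thus the restriction to bounded sets in Theorem \ref{main} cannot be removed. Also, unlike on $C(S^{n-1})$, continuity does not imply uniform continuity on bounded sets. Finally, we complete the classification begun in \cite{CPTV1,CKP}.

\begin{thm}\label{dot}
A functional $\mu\colon\Lip\to\R$ is a continuous, dot product invariant valuation if and only if
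\begin{equation}\label{dotformula}
\mu(u)=c+\int_S\langle b,Du\rangle\,dx+\int_S\langle A\,Du,Du\rangle\,dx ,
\end{equation}
where $c\in\R$, $b\in L^1(S;\R^n)$ has integral zero, and $A$ is an integrable field of symmetric $n\times n$ matrices with $\int_SA\,Du\,dx=0$ for every $u\in\Lip$.
\end{thm}

For example, $A(x)=n\,x\otimes x-\mathrm{Id}$ gives the last functional in \eqref{three}. Theorem \ref{dot} also determines which translation invariant valuations on convex bodies extend to $\Lip$, a question raised in \cite{CKP}; see Corollary \ref{bodies}.

The representation theorems of the calculus of variations \cite{Alberti,BFM,BD} start from a functional which is already localised as a measure in the domain. A valuation gives only the total mass, and the main difficulty is to construct suitable measures. Section \ref{s:loc} obtains them from the Hahn--Banach theorem. That step is a relative of the calibration method and of max-flow duality \cite{ABD,BF}, and it uses the familiar device of ordering the sheets of a multivalued function. The resulting measures may be singular. In Section \ref{s:sing} we find an open subset of $S\times\R$ which carries all their singular parts and inside which graphs can be moved with a uniformly small effect on $\mu$. There we smooth at a variable scale, as in de Rham's regularisation of currents. Section \ref{s:rep} proves Theorem \ref{main} by iteration and a blow-up argument in the tradition of \cite{BFM}. Theorems \ref{uniform} and \ref{dot} are deduced in Section \ref{s:global}, and Theorem \ref{counter} is proved in Section \ref{s:counter}.

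\section{Preliminaries}\label{s:prel}

\subsection{Basic notions}

Let $d=n-1$. We write $\dist$ for the geodesic distance on $S$, $B(x,r)$ for its open balls, and $|A|$ for $H^{n-1}(A)$. The Lipschitz constant $L(u)$ refers to $\dist$, so that it is the essential supremum of $|\nabla u|$. Thus $\B_R$ is the closed ball of radius $R$ for the norm $\|u\|=\max\{\|u\|_\infty,L(u)\}$. It is a lattice, so we may speak of valuations on $\B_R$.

A sequence \emph{$\tau$-converges} to $u$ if it is bounded in norm, it converges uniformly to $u$, and the gradients converge a.e.\ to $\nabla u$. Continuity on $\Lip$ refers to this convergence. Continuity and uniform continuity on $\B_R$ refer to the metric
$$
d_\tau(u,v)=\|u-v\|_\infty+\int_S|\nabla u-\nabla v|\,dx .
$$

The graph of $u$ is denoted by $\Gamma(u)\subseteq S\times\R$. For $a\in\R^n$ let $\ell_a(x)=\langle a,x\rangle$. Then $D\ell_a=a$ and $\|\ell_a\|=|a|$. Note that $|Du|\le\sqrt2\,\|u\|$. Since $Du=Dv$ a.e.\ on $\{u=v\}$, the functional $I_F$ is a valuation on any sublattice on which it is defined. If $F$ is continuous, then it is uniformly continuous on compact sets, and Chebyshev's inequality shows that $I_F$ is uniformly continuous on each $\B_R$.

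\subsection{Known results}

We quote two results, with the numbering of the arXiv versions.

\begin{thm}[{\cite[Lemmas 2.2 and 3.2]{CPTV2}}]\label{bounded}
A valuation on $\Lip$ is continuous if and only if it is continuous on each $\B_R$. In that case it is bounded on each $\B_R$.
\end{thm}

\begin{thm}[{\cite[Proposition 3.1 and Theorem 4.1]{CPTV1}}]\label{CPTV}
Two continuous valuations on $\Lip$ which agree on the support functions of convex bodies are equal. Every continuous, dot product invariant valuation is a sum $\mu_0+\dots+\mu_n$ of continuous, dot product invariant valuations with $\mu_k(su)=s^k\mu_k(u)$ for $s>0$.
\end{thm}

The second theorem is needed only for Theorem \ref{dot} and its corollary. We also use two standard covering facts.
\begin{itemize}
\item[(C1)] Every family of balls with bounded radii has a countable disjoint subfamily such that each ball $B(x,r)$ of the family lies in $B(x_i,5r_i)$ for some member $B(x_i,r_i)$ of the subfamily with $r\le2r_i$.
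\item[(C2)] For $k\ge1$ there is $N=N(n,k)$ such that every $r$-separated subset of $S$ splits into $N$ classes, in each of which the balls of radius $kr$ about the points are pairwise disjoint.
\end{itemize}
The first is Vitali's lemma. The second follows from a volume count and greedy colouring.

\subsection{Rearranging and gluing}

\begin{lem}\label{select}
Let $u_1,\dots,u_N\in\B_R$. A continuous function $w$ with $w(x)\in\{u_1(x),\dots,u_N(x)\}$ for every $x$ belongs to $\B_R$.
\end{lem}

\begin{proof}
Let $\sigma$ be a unit speed geodesic and let $s_k\to s$. Along a subsequence we have $w(\sigma(s_k))=u_i(\sigma(s_k))$ for one fixed $i$, and then $w(\sigma(s))=u_i(\sigma(s))$ by continuity. Hence all Dini derivatives of $w\circ\sigma$ lie in $[-R,R]$, and $L(w)\le R$.
\end{proof}

\begin{lem}\label{sort}
Let $\mu$ be a valuation on $\B_R$. For functions in $\B_R$ the following statements hold.
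\begin{itemize}
\item[i)] If $\sum_{i=1}^N\one_{\Gamma(u_i)}=\sum_{i=1}^N\one_{\Gamma(v_i)}$, then $\sum_i\mu(u_i)=\sum_i\mu(v_i)$.
\item[ii)] Let $A_1,\dots,A_N\subseteq S$ be disjoint. Suppose that $v_i=v_i'$ outside $A_i$, that $V=V'$ outside $\bigcup_iA_i$, and that $V=v_i$ and $V'=v_i'$ on $A_i$. Then $\mu(V)-\mu(V')=\sum_i(\mu(v_i)-\mu(v_i'))$.
\end{itemize}
\end{lem}

\begin{proof}
Replacing two members of a list by their minimum and maximum does not change the sum of the values of $\mu$. Finitely many such steps put the list in pointwise increasing order. The two lists in i) have the same ordered version, which proves i). For ii), apply i) to $(V,v_1',\dots,v_N')$ and $(V',v_1,\dots,v_N)$.
\end{proof}

The following construction is close to the use of McShane's lemma in \cite{CPTV2}. Given $0<R'<R$, set
\begin{equation}\label{kappa}
\gamma=R-R',\qquad \kappa=1+4R/\gamma .
\end{equation}
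For $u\in\B_{R'}$, $w\in\B_R$ and $g\ge0$ with $L(g)\le\gamma$, define
$$
[u,w]_g=\big(w\wedge(u+g)\big)\vee(u-g).
$$
This function lies between $u$ and $w$ and belongs to $\B_R$. It equals $u$ where $g=0$, and it equals $w$ where $|w-u|\le g$.

\begin{lem}\label{graft}
Let $u\in\B_{R'}$ and let $B(x_i,\kappa r_i)$ be finitely many disjoint balls. Let $w_i\in\B_R$ satisfy $|w_i(x_i)-u(x_i)|\le2Rr_i$, and put $g_i=\gamma(\kappa r_i-\dist(\cdot,x_i))^+$. Let $V$ be equal to $[u,w_i]_{g_i}$ on $B(x_i,\kappa r_i)$ and to $u$ elsewhere. Then $V\in\B_R$, $V=w_i$ on $B(x_i,r_i)$, and $\|V-u\|_\infty\le\gamma\kappa\max_ir_i$.
\end{lem}

\begin{proof}
The function $V$ is continuous, so it lies in $\B_R$ by Lemma \ref{select}. On $B(x_i,r_i)$ we have $|w_i-u|\le4Rr_i\le g_i$. Finally, $|V-u|\le\max_ig_i$.
\end{proof}

We say that $V$ is obtained by \emph{grafting} the $w_i$ onto $u$ over the balls $B(x_i,r_i)$.

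\section{Localisation}\label{s:loc}

Let $\mu\colon\B_R\to[0,\infty)$ be a valuation. A \emph{localisation} of $\mu$ is a family $(\lambda_u)_{u\in\B_R}$ of finite positive Borel measures on $S$ such that $\lambda_u(S)=\mu(u)$, and $\lambda_u=\lambda_v$ on every open set on which $u=v$. It is \emph{absolutely continuous} if every $\lambda_u$ is absolutely continuous with respect to $H^{n-1}$.

\begin{prop}\label{loc}
Every valuation $\mu\colon\B_R\to[0,\infty)$ has a localisation.
\end{prop}

\begin{proof}
We claim that, for finitely many $u_i\in\B_R$ and $c_i\in\R$,
\begin{equation}\label{positive}
\sum_ic_i\one_{\Gamma(u_i)}\ge0\quad\Longrightarrow\quad\sum_ic_i\mu(u_i)\ge0 .
\end{equation}
For fixed functions $u_i$, the hypothesis consists of finitely many linear inequalities in $(c_i)$ with coefficients $0$ and $1$. It defines a cone generated by integer vectors, so we may assume that the $c_i$ are integers. Allowing repetitions, the hypothesis then reads
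$$
\sum_{i=1}^P\one_{\Gamma(u_i)}\ge\sum_{j=1}^Q\one_{\Gamma(v_j)} .
$$
For each $x$, delete the values $v_j(x)$ from the list of the values $u_i(x)$, counting multiplicities. Call the remaining values $w_1(x)\le\dots\le w_{P-Q}(x)$. They are the ordered roots of the monic polynomial $\prod_i(t-u_i(x))/\prod_j(t-v_j(x))$, whose coefficients are continuous in $x$. Hence each $w_l$ is continuous, and $w_l\in\B_R$ by Lemma \ref{select}. Lemma \ref{sort} gives
$$
\sum_i\mu(u_i)=\sum_j\mu(v_j)+\sum_l\mu(w_l)\ge\sum_j\mu(v_j),
$$
which proves \eqref{positive}.

Let $E_0$ be the span of the functions $\one_{\Gamma(u)}$, $u\in\B_R$. Let $E$ be the span of the functions $\chi(x)\one_{\Gamma(u)}(x,t)$ with $\chi\in C(S)$. By \eqref{positive}, the rule $\Lambda(\one_{\Gamma(u)})=\mu(u)$ gives a well defined positive linear functional on $E_0$. Every element of $E$ lies between two elements of $E_0$. The Hahn--Banach theorem, applied with the sublinear functional $f\mapsto\inf\{\Lambda(f_0):f\le f_0\in E_0\}$, extends $\Lambda$ to a positive linear functional on $E$.

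Define $\lambda_u$ by $\int\chi\,d\lambda_u=\Lambda(\chi\one_{\Gamma(u)})$ for $\chi\in C(S)$. Its mass is $\mu(u)$. If $u=v$ on the support of $\chi$, then $\chi\one_{\Gamma(u)}=\chi\one_{\Gamma(v)}$. Thus $(\lambda_u)$ is a localisation.
\end{proof}

\begin{lem}\label{weak}
Let $(\lambda_u)$ be a localisation of a continuous valuation $\mu$ on $\B_R$. If $u_j\to u$ in $\B_R$ and $\|u\|<R$, then $\lambda_{u_j}\to\lambda_u$ weakly.
\end{lem}

\begin{proof}
Choose $R'$ with $\|u\|<R'<R$. Let $K\subseteq S$ be compact and non-empty, and let $K_\varepsilon$ be its closed $\varepsilon$-neighbourhood. Put $g=\gamma(\varepsilon-\dist(\cdot,K))^+$ and $v_j=[u,u_j]_g$. Then $v_j=u$ outside $K_\varepsilon$, and $v_j=u_j$ near $K$ for large $j$. Outside the set $\{0<g<|u_j-u|\}$, whose measure tends to zero, $v_j$ agrees at each point with $u$ or with $u_j$. Hence $v_j\to u$ in $\B_R$. For large $j$,
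$$
\lambda_{u_j}(K)=\lambda_{v_j}(K)\le\lambda_{v_j}(K_\varepsilon)=\lambda_u(K_\varepsilon)+\mu(v_j)-\mu(u).
$$
It follows that $\limsup_j\lambda_{u_j}(K)\le\lambda_u(K)$. Since the total masses converge, the portmanteau theorem applies.
\end{proof}

\section{Removal of the singular part}\label{s:sing}

The aim of this section is the following approximation result. Its strength lies in the uniformity of the error, since $\B_R$ is not compact and $\mu$ need not be uniformly continuous.

\begin{prop}\label{approx}
Let $\mu\colon\B_R\to[0,\infty)$ be a bounded continuous valuation, and let $0<R''<R$ and $\varepsilon>0$. Then there is a continuous valuation $\mu'\colon\B_{R''}\to[0,\infty)$ which has an absolutely continuous localisation and satisfies $|\mu-\mu'|\le\varepsilon$ on $\B_{R''}$.
\end{prop}

Throughout the section we fix $R'\in(R'',R)$, the constants \eqref{kappa}, and a localisation $(\lambda_u)$ of $\mu$. We let $M=\sup\mu$ and choose $\eta>0$ with $\eta M\le\varepsilon$.

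\subsection{An open set carrying the singular parts}

For $y\in S$, $|t|\le R$ and $r>0$, let $\osc(y,t,r)$ be the supremum of $\mu(v)-\mu(v')$ over all $v,v'\in\B_R$ such that
$$
v=v'\ \text{outside }B(y,r),\qquad |v(y)-t|\le2Rr,\qquad|v'(y)-t|\le2Rr .
$$
A triple $(w,y,r)\in\B_{R'}\times S\times(0,1]$ is called \emph{good} if
$$
\osc(y,w(y),6\kappa r)<\eta\,\lambda_w(B(y,r)).
$$
Its \emph{box} is $B(y,r)\times(w(y)-Rr,w(y)+Rr)$. Let $U\subseteq S\times\R$ be the union of the boxes of all good triples. This is an open set. We put
$$
Z_u=\{x\in S:(x,u(x))\notin U\}.
$$

\begin{lem}\label{outside}
For every $u\in\B_{R'}$, the restriction of $\lambda_u$ to $Z_u$ is absolutely continuous.
\end{lem}

\begin{proof}
By inner regularity it suffices to show that $\lambda_u(K)=0$ for every compact set $K\subseteq Z_u$ with $|K|=0$. Let $r\le1$. The balls of radius $r$ about the points of a maximal $r$-separated subset of $K$ cover $K$. By (C2) there are points $x_i\in K$ such that the balls $B(x_i,6\kappa^2r)$ are disjoint and
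$$
\sum_i\lambda_u(B(x_i,r))\ge\lambda_u(K)/N,
$$
where $N$ does not depend on $r$.

The triples $(u,x_i,r)$ are not good, because $x_i\in Z_u$. Hence there are pairs $v_i,v_i'$, admissible in the definition of $\osc(x_i,u(x_i),6\kappa r)$, with $\mu(v_i)-\mu(v_i')\ge\frac\eta2\lambda_u(B(x_i,r))$. Graft the $v_i$ onto $u$ over the balls $B(x_i,6\kappa r)$ to obtain $V_r$, and graft the $v_i'$ in the same way to obtain $V_r'$. These two functions agree outside the balls $B(x_i,6\kappa r)$. By Lemma \ref{sort},
$$
\mu(V_r)-\mu(V_r')\ge\frac{\eta}{2N}\lambda_u(K).
$$
As $r\to0$, both functions tend uniformly to $u$. They equal $u$ outside the $6\kappa^2r$-neighbourhood of $K$, whose measure tends to zero. Thus both converge to $u$ in $\B_R$, and the continuity of $\mu$ gives $\lambda_u(K)=0$.
\end{proof}

\begin{lem}\label{inside}
Let $u\in\B_{R'}$ and $v\in\B_R$. Suppose that for every $x$ with $v(x)\ne u(x)$ there is a good triple $(w,y,r)$ whose box contains $(x,u(x))$ and for which $|v(x)-u(x)|\le Rr$. Then $|\mu(v)-\mu(u)|\le\eta M$.
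\end{lem}

\begin{proof}
Choose such a triple for every $x$ with $v(x)\neq u(x)$. The Lipschitz bounds give
\begin{equation}\label{near}
|u(y)-w(y)|\le2Rr,\qquad|v(y)-w(y)|\le3Rr .
\end{equation}
Apply (C1) to the balls $B(y,\kappa r)$. We get a finite or infinite sequence of triples $(w_i,y_i,r_i)$ for which the balls $B(y_i,\kappa r_i)$ are disjoint. Moreover, every $x$ with $v(x)\ne u(x)$ lies in some $B(y_i,5\kappa r_i)$ with $|v(x)-u(x)|\le2Rr_i$.

Put $g_i=\gamma(6\kappa r_i-\dist(\cdot,y_i))^+$. On $B(y_i,5\kappa r_i)$ we have $g_i\ge\gamma\kappa r_i\ge4Rr_i$. So at every point $|v-u|\le g_i$ for some $i$. Define
$$
v_0=u,\qquad v_m=[u,v]_{g_1\vee\dots\vee g_m}.
$$
The sets $\{v_m\ne v\}$ decrease to the empty set, and $|v_m-v|$ decreases to zero. Hence $v_m\to v$ in $\B_R$, or the sequence ends with $v$.

The functions $v_m$ and $v_{m-1}$ agree outside $B(y_m,6\kappa r_m)$ and lie between $u$ and $v$. By \eqref{near} they are admissible, in either order, in the definition of $\osc(y_m,w_m(y_m),6\kappa r_m)$. Therefore
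$$
|\mu(v_m)-\mu(u)|\le\eta\sum_{i\le m}\lambda_{w_i}(B(y_i,r_i)).
$$
By \eqref{near} again, we may graft $w_1,\dots,w_m$ onto $u$ over the balls $B(y_i,r_i)$. If $V$ is the result, the last sum equals $\lambda_V(\bigcup_{i\le m}B(y_i,r_i))$, which is at most $\mu(V)\le M$. The lemma follows on letting $m$ increase.
\end{proof}

\subsection{Averaging inside $U$}

Write $U$ as the union of countably many boxes $Q_k$, $k\geq1$, of good triples with radii $r_k$. Choose smooth functions $\rho_k\colon S\times\R\to[0,1]$ with $\{\rho_k>0\}=Q_k$, and set $\rho=\sum_kc_k\rho_k$, where $0<c_k\le2^{-k-1}r_k$. Taking the $c_k$ small, we make $\rho$ a $C^1$ function whose $C^1$ norm is as small as we please. We have $\{\rho>0\}=U$. The bound on $c_k$ ensures that
\begin{equation}\label{rho}
\text{every $z\in U$ lies in a box $Q_k$ with $2\rho(z)\le r_k$.}
\end{equation}

Let $\Omega$ be the unit ball of $\R^n$ with normalised Lebesgue measure $d\omega$. For $\omega\in\Omega$ and $u\in\B_{R''}$ define
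$$
\Phi_\omega(x,t)=\frac{x+\rho(x,t)\omega}{|x+\rho(x,t)\omega|},\qquad\psi_{u,\omega}(x)=\Phi_\omega(x,u(x)).
$$
If $\|\rho\|_{C^1}$ is small, then the map $\psi_{u,\omega}-\mathrm{id}\colon S\to\R^n$ has a small Lipschitz constant, uniformly in $u$ and $\omega$. Then $\psi_{u,\omega}$ is injective, and it is onto $S$ by invariance of domain. We may assume that it and its inverse have Lipschitz constants at most $\min\{2,R'/R''\}$. Thus
$$
u^\omega:=u\circ\psi_{u,\omega}^{-1}\in\B_{R'} .
$$

\begin{lem}\label{move}
The map $(u,\omega)\mapsto u^\omega$ is continuous from $\B_{R''}\times\Omega$ to $\B_{R'}$. For each $\omega$, the functional $u\mapsto\mu(u^\omega)$ is a valuation.
\end{lem}

\begin{proof}
Let $(u_j,\omega_j)\to(u,\omega)$. Then $\psi_{u_j,\omega_j}\to\psi_{u,\omega}$ uniformly. Hence $u_j^{\omega_j}\to u^\omega$ uniformly, and the gradients converge weakly in $L^2$. The differential of $\psi_{u,\omega}$ at $x$ is invertible and is a continuous function of $(x,u(x),\nabla u(x),\omega)$. By the chain rule and a change of variables,
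$$
\int_S|\nabla u^\omega|^2dx=\int_SH(x,u(x),\nabla u(x),\omega)\,dx
$$
for a continuous function $H$. So the $L^2$ norms of the gradients converge as well, and the gradients converge strongly.

The graph of $u^\omega$ is the image of $\Gamma(u)$ under $(x,t)\mapsto(\Phi_\omega(x,t),t)$. This map is injective on $S\times[-R'',R'']$, as one sees by taking $u$ constant. Hence
$$
\one_{\Gamma((u\vee v)^\omega)}+\one_{\Gamma((u\wedge v)^\omega)}=\one_{\Gamma(u^\omega)}+\one_{\Gamma(v^\omega)},
$$
and Lemma \ref{sort} gives the valuation property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
For $u\in\B_{R''}$ and Borel sets $A\subseteq S$, define
$$
\mu'(u)=\int_\Omega\mu(u^\omega)\,d\omega,\qquad\lambda_u'(A)=\int_\Omega\lambda_{u^\omega}(\psi_{u,\omega}(A))\,d\omega .
$$
By Lemmas \ref{weak} and \ref{move}, the measures under the second integral depend weakly continuously on $\omega$, so $\lambda_u'$ is well defined. By Lemma \ref{move}, $\mu'$ is a continuous valuation. If $u=v$ on an open set $O$, then $\psi_{u,\omega}=\psi_{v,\omega}$ on $O$, and $u^\omega=v^\omega$ on the open set $\psi_{u,\omega}(O)$. Hence $(\lambda'_u)$ is a localisation of $\mu'$.

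For every $x$ we have
$$
|u^\omega(x)-u(x)|=|u^\omega(x)-u^\omega(\psi_{u,\omega}(x))|\le2R\rho(x,u(x)).
$$
By \eqref{rho}, Lemma \ref{inside} applies with $v=u^\omega$. It yields $|\mu'(u)-\mu(u)|\le\eta M\le\varepsilon$.

It remains to prove that $\lambda_u'$ is absolutely continuous. The map $\psi_{u,\omega}$ fixes every point of $Z_u$, and $Z_u\subseteq Z_{u^\omega}$. By Lemma \ref{outside}, $\lambda_u'$ vanishes on the null subsets of $Z_u$.

Now let $x\notin Z_u$. Put $t=u(x)$, $\rho_0=\rho(x,t)>0$ and $y_\omega=\Phi_\omega(x,t)$. For small $r$, let $\{y_i\}$ be a maximal $r$-separated subset of $S$, and set
$$
\varphi_i=\sup\{\lambda_w(B(y_i,3r)):\ w\in\B_R,\ |w(y_i)-t|\le Rr\}.
$$
By (C2), the points $y_i$ split into $N$ classes, with $N$ independent of $r$, in which the balls $B(y_i,3\kappa r)$ are disjoint. Within one class, any choice of competitors $w$ can be grafted onto the constant function $t$. Hence $\sum_i\varphi_i\le NM$.

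If $y_\omega\in B(y_i,r)$, then $\psi_{u,\omega}(B(x,r))\subseteq B(y_i,3r)$. Also $|u^\omega(y_i)-t|\le Rr$, because $u^\omega(y_\omega)=t$. So $\lambda_{u^\omega}(\psi_{u,\omega}(B(x,r)))\le\varphi_i$. The point $x+\rho_0\omega$ is uniformly distributed in a ball of radius $\rho_0$. Thus the set of $\omega$ with $y_\omega\in B(y_i,r)$ has measure at most $C_n\rho_0^{-n}r^d$. Summing over $i$,
$$
\lambda_u'(B(x,r))\le C_n\rho_0^{-n}NM\,r^d .
$$
So $\lambda'_u$ has finite upper density with respect to $H^{n-1}$ at every point outside $Z_u$. It is therefore absolutely continuous there too.
\end{proof}

\section{Representation on bounded sets}\label{s:rep}

\subsection{An absolutely continuous localisation}

\begin{prop}\label{ac}
Let $\mu$, $R$ and $c$ be as in Theorem \ref{main}. Then the restriction of $\mu-c$ to $\B_{3R/2}$ has an absolutely continuous localisation.
\end{prop}

\begin{proof}
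By Theorem \ref{bounded}, $\mu$ is bounded on $\B_{2R}$. Let $m$ be its infimum there. Choose radii $2R=R_0>R_1>\dots$, all larger than $3R/2$, and numbers $\varepsilon_k>0$ with $\sum_{k\ge0}\varepsilon_k=m-c$. Put $\mu_0=\mu-m$ on $\B_{R_0}$.

Given a bounded continuous valuation $\mu_k\ge0$ on $\B_{R_k}$, Proposition \ref{approx} provides $\mu_k'$ on $\B_{R_{k+1}}$ with $|\mu_k-\mu_k'|\le\varepsilon_k$. Set
$$
\mu_{k+1}=\mu_k-\mu_k'+\varepsilon_k .
$$
This is a continuous valuation on $\B_{R_{k+1}}$ with values in $[0,2\varepsilon_k]$. Summing over $k$ gives $\mu-c=\sum_k\mu_k'$ on $\B_{3R/2}$. The sum of the absolutely continuous localisations of the $\mu_k'$ is the required localisation.
\end{proof}

\subsection{Blow-up}

\begin{lem}\label{vitali}
Let $\mu$ be a continuous valuation on $\B_T$ and let $u\in\B_T$. Then almost every $x\in S$ has the following property. If $v_r\in\B_T$ equals $u$ outside $B(x,r)$ and $\int_S|\nabla v_r-\nabla u|=o(r^d)$ as $r\to0$, then $\mu(v_r)-\mu(u)=o(r^d)$.
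\end{lem}

\begin{proof}
For $\eta>0$, let $E_\eta$ be the set of points $x$ such that for every $\delta>0$ there are $r<\delta$ and $v\in\B_T$ with
$$
v=u\ \text{outside }B(x,r),\qquad\int_S|\nabla v-\nabla u|\le\delta|B(x,r)|,\qquad\mu(v)-\mu(u)\ge\eta|B(x,r)| .
$$
Suppose that $E_\eta$ has outer measure $a>0$, and let $\delta<1$. By (C1) there are finitely many disjoint balls as above whose total measure is at least $c_na$, where $c_n>0$ depends only on $n$. Let $v_i$ be the corresponding functions and let $V=u+\sum_i(v_i-u)$. By Lemmas \ref{select} and \ref{sort},
$$
V\in\B_T,\qquad d_\tau(V,u)\le(2T+|S|)\delta,\qquad\mu(V)-\mu(u)\ge\eta c_na .
$$
For small $\delta$ this contradicts the continuity of $\mu$ at $u$. Hence $E_\eta$ is a null set. The lemma follows by applying this to $\mu$ and $-\mu$ with $\eta=1/k$, $k\in\mathbb N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
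Let $(\lambda_u)$ be the localisation given by Proposition \ref{ac}. The Lagrangian will be its density on linear functions. For $|\xi|\le\sqrt2R$ set
$$
F(x,\xi)=\limsup_{k\to\infty}\frac{\lambda_{\ell_\xi}(B(x,1/k))}{|B(x,1/k)|}
$$
if this is finite, and set $F=0$ in all other cases. By Lemma \ref{weak}, each quotient is lower semicontinuous in $(x,\xi)$. So $F$ is a non-negative Borel function.

Let $u\in\B_R$ and let $f$ be the density of $\lambda_u$. It suffices to show that $f(x)=F(x,Du(x))$ for a.e.\ $x$. We may assume that $u$ is differentiable at $x$, that $x$ is a Lebesgue point of $f$ and of $\nabla u$, and that $x$ has the property in Lemma \ref{vitali} with $T=3R/2$. Write $B_r=B(x,r)$ and $\ell=\ell_{Du(x)}$. Then $\|\ell\|\le\sqrt2R$, $\ell(x)=u(x)$ and $\nabla\ell(x)=\nabla u(x)$. Hence
$$
\sup_{B_r}|\ell-u|=o(r),\qquad\int_{B_r}|\nabla\ell-\nabla u|=o(r^d).
$$

For a Lipschitz function $\theta\colon[0,\infty)\to[0,1]$ vanishing on $[1,\infty)$, put
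$$
v^\theta_r=u+\theta\big(\dist(\cdot,x)/r\big)(\ell-u).
$$
Then $\|v_r^\theta\|\le\sqrt2R+o(1)$, so $v_r^\theta\in\B_{3R/2}$ for small $r$. Also $\int_S|\nabla v_r^\theta-\nabla u|=o(r^d)$. Boundaries of balls are null sets for all our measures. By locality and Lemma \ref{vitali},
\begin{equation}\label{mass}
\lambda_{v_r^\theta}(B_r)-\lambda_u(B_r)=\mu(v_r^\theta)-\mu(u)=o(r^d).
\end{equation}

Fix $s\in(0,1)$. Choose $\theta_1$ equal to $1$ on $[0,s]$. Choose $\theta_2$ equal to $0$ on $[0,s^2]$ and to $\theta_1$ on $[s,\infty)$. Let $v_i=v_r^{\theta_i}$. Since $v_1=\ell$ on $B_{sr}$, formula \eqref{mass} gives
$$
\lambda_\ell(B_{sr})\le\lambda_{v_1}(B_r)=\lambda_u(B_r)+o(r^d).
$$
Since $v_1=v_2$ outside $B_{sr}$ and $v_2=u$ on $B_{s^2r}$, we also have
$$
\lambda_{v_1}(B_r)-\lambda_\ell(B_{sr})=\lambda_{v_2}(B_r\setminus B_{sr})\le\lambda_{v_2}(B_r)-\lambda_u(B_{s^2r}).
$$
By \eqref{mass}, this means that $\lambda_\ell(B_{sr})\ge\lambda_u(B_{s^2r})+o(r^d)$. Consequently the lower and upper limits of $\lambda_\ell(B_r)/|B_r|$ as $r\to0$ lie between $s^df(x)$ and $s^{-d}f(x)$. Letting $s\to1$ gives $F(x,Du(x))=f(x)$.

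Thus $\mu(u)-c=\lambda_u(S)=I_F(u)$ on $\B_R$, and the Lagrangian $F+c/|S|$ represents $\mu$ there.
\end{proof}

\section{Representation on the whole space}\label{s:global}

The Lagrangian $G=F+c/|S|$ just found satisfies
\begin{equation}\label{norm}
[G]_R\le\sup_{\B_R}(\mu-c)+|c|<\infty .
\end{equation}
Any Lagrangian $G$ with $[G]_R<\infty$ is integrable on $S\times\{|\xi|\le R\}$, as one sees by taking $u=\ell_\xi$.

\subsection{Null Lagrangians}

In this paragraph we write $\xi=tx+p$ with $t\in\R$ and $p\perp x$. The first lemma is a version of the classical description of null Lagrangians.

\begin{lem}\label{null}
Let $N$ be smooth on $S\times\{|\xi|<4R\}$, with $I_N=0$ on $\B_{2R}$. Then $N$ is affine in $p$ for $|t|,|p|<2R$. Moreover, there is a smooth Lagrangian $\widetilde N$ on $S\times\R^n$ such that $I_{\widetilde N}=0$ on $\Lip$ and $\widetilde N=N$ for $|t|,|p|\le R$.
\end{lem}

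\begin{proof}
Every smooth $u$ with $\|u\|<2R$ solves the Euler--Lagrange equation of $N$. At a given point, such functions realise every value $|t|<2R$, every gradient $|p|<2R$ and every Hessian. The coefficient $\partial_p^2N$ of the Hessian must therefore vanish. So $N=\alpha(x,t)+\langle Y(x,t),p\rangle$ with $Y$ tangent to $S$, and the equation reduces to $\partial_t\alpha=\dv_xY$.

Let $\chi$ be smooth, supported in $(-2R,2R)$ and equal to $1$ on $[-R,R]$. Set
$$
X(x,t)=\int_0^t\chi(s)Y(x,s)\,ds,\qquad\widetilde N=\alpha(x,0)+\dv_xX(x,t)+\langle\partial_tX(x,t),p\rangle .
$$
Then $\widetilde N=N$ for $|t|,|p|\le R$. For every Lipschitz $u$ we have $\widetilde N(x,Du(x))=\alpha(x,0)+\dv[X(x,u(x))]$ a.e. Hence $I_{\widetilde N}(u)=\int_S\alpha(x,0)\,dx=I_N(0)=0$.
\end{proof}

\begin{lem}\label{gauge}
Let $R\ge1$ and $\varepsilon>0$, and let $H$ be a smooth Lagrangian with $|I_H|\le\varepsilon$ on $\B_{10R}$. Then there is a smooth Lagrangian $H'$ with $I_{H'}=I_H$ on $\Lip$ and $[H']_R\le6\varepsilon$.
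\end{lem}

\begin{proof}
Apply Theorem \ref{main} to $I_H$ with radius $5R$ and $c=-2\varepsilon$. By \eqref{norm} we get $G$ with $I_G=I_H$ on $\B_{5R}$ and $[G]_{5R}\le5\varepsilon$.

Let $\zeta_\delta$ be smooth probability densities on $\mathrm{SO}(n)\times\R^n$, supported in $\{|a|\le1\}$, whose supports shrink to $(\mathrm{Id},0)$ as $\delta\to0$. Put
$$
G^\delta(x,\xi)=\int G(gx,g\xi+a)\,\zeta_\delta(g,a)\,dg\,da,
$$
and define $H^\delta$ likewise. The maps $(x,\xi)\mapsto(gx,g\xi+a)$ form a transitive group of measure preserving transformations of $S\times\R^n$. Since $G$ is integrable on $S\times\{|\xi|\le5R\}$, the convolution $G^\delta$ is smooth on $S\times\{|\xi|<4R\}$. We have
$$
D(u\circ g^{-1}+\ell_a)(gx)=gDu(x)+a .
$$
By Fubini's theorem, $I_{G^\delta}=I_{H^\delta}$ on $\B_{2R}$ and $[G^\delta]_R\le5\varepsilon$.

Apply Lemma \ref{null} to $N=H^\delta-G^\delta$ and set $H'=H-\widetilde N$. Then $I_{H'}=I_H$. For $|t|,|p|\le R$ we have $H'=(H-H^\delta)+G^\delta$. Since $H^\delta\to H$ locally uniformly, $[H']_R\le6\varepsilon$ for small $\delta$.
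\end{proof}

\subsection{Uniformly continuous valuations}

For a smooth probability density $\zeta$ supported in the unit ball of $\R^n$, write
$$
G_\zeta(x,\xi)=\int G(x,\xi+a)\zeta(a)\,da .
$$
If $G$ represents $\mu$ on $\B_{2R+1}$ and $[G]_{2R+1}<\infty$, then Fubini's theorem gives
\begin{equation}\label{average}
I_{G_\zeta}(u)=\int\mu(u+\ell_a)\zeta(a)\,da\qquad\text{for }u\in\B_R .
\end{equation}

\begin{proof}[Proof of Theorem \ref{uniform}]
If $F$ is regular, then $I_F$ is a valuation on $\Lip$. On each $\B_R$ it is a uniform limit of functionals $I_H$ with $H$ continuous, so it is uniformly continuous there.

Conversely, let $\mu$ be a valuation which is uniformly continuous on bounded sets. We first show that on each $\B_R$ it is a uniform limit of functionals $I_P$ with $P$ smooth. Theorem \ref{main} provides $G$ as in \eqref{average}. If $\zeta$ is supported close to the origin, then $I_{G_\zeta}$ is uniformly close to $\mu$ on $\B_R$. Fix such a $\zeta$. For a smooth Lagrangian $G'$, the Lagrangian $P=G'_\zeta$ is smooth, and on $\B_R$
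$$
|I_P-I_{G_\zeta}|\le\|\zeta\|_\infty\int_S\int_{|\xi|\le2R+1}|G'-G|\,d\xi\,dx .
$$
The right hand side can be made arbitrarily small.

Now choose smooth $P_k$ with $|\mu-I_{P_k}|\le2^{-k}$ on $\B_{10k}$, for $k\ge1$. By Lemma \ref{gauge} there are smooth $H_k$ with
$$
I_{H_k}=I_{P_{k+1}}-I_{P_k}\ \text{ on }\Lip,\qquad[H_k]_k\le12\cdot2^{-k}.
$$
Let $F=P_1+\sum_kH_k$ where the series converges absolutely, and $F=0$ elsewhere. For each $u$ we have $\sum_k\int_S|H_k(x,Du)|\,dx<\infty$. So the series converges absolutely at $(x,Du(x))$ for a.e.\ $x$, and $I_F(u)=\lim_kI_{P_k}(u)=\mu(u)$. The partial sums converge to $F$ in every seminorm $[\,\cdot\,]_R$, so $F$ is regular.
\end{proof}

\subsection{Dot product invariant valuations}

\begin{proof}[Proof of Theorem \ref{dot}]
A functional of the form \eqref{dotformula}, with $b$ integrable and $A$ integrable and symmetric, is a valuation. It is continuous by dominated convergence. Adding $\ell_a$ to $u$ changes its value by
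$$
\Big\langle\int_Sb\,dx+2\int_SA\,Du\,dx,\ a\Big\rangle+\Big\langle\int_SA\,D\ell_a\,dx,\ a\Big\rangle .
$$
This vanishes for all $u$ and $a$ exactly when $\int_Sb\,dx=0$ and $\int_SA\,Du\,dx=0$ for all $u$. It remains to show that every continuous, dot product invariant valuation $\mu$ has the form \eqref{dotformula}.

Let $G$ represent $\mu$ on $\B_3$, with $[G]_3<\infty$. By \eqref{average} and the invariance of $\mu$, the Lagrangian $G_\zeta$ represents $\mu$ on $\B_1$. For a.e.\ $x$, the function $G_\zeta(x,\cdot)$ is smooth on $\{|\xi|<2\}$. Each of its derivatives is bounded there by a constant times $\int_{|a|\le3}|G(x,a)|\,da$, which is integrable in $x$. With the decomposition of Theorem \ref{CPTV},
$$
\sum_{k=0}^ns^k\mu_k(u)=\int_SG_\zeta(x,sDu(x))\,dx\qquad(0<s\le1,\ u\in\B_1).
$$
Differentiating at $s=0$, we find integrable fields $A_k$ of symmetric $k$-linear forms with
$$
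\mu_k(u)=\int_SA_k(x)[Du,\dots,Du]\,dx .
$$
By homogeneity this holds for every $u\in\Lip$.

Finally, $\mu_k=0$ for $k\ge3$. This is the main theorem of \cite{CKP}, and the last formula gives a short proof of it. Averaging over rotations against smooth approximate identities preserves dot product invariance and approximates $A_k$ in $L^1$ by smooth fields. So we may assume that $A_k$ is smooth. By invariance, the Lagrangian $N=A_k(x)[a,\xi,\dots,\xi]$ satisfies $I_N=0$ for each $a\in\R^n$. By Lemma \ref{null} it is affine in $p$. Since $k\ge3$, polarisation shows that $A_k(x)$ vanishes whenever two of its arguments are orthogonal to $x$. Thus, for some smooth $\alpha$, $Y$ and $h$, an integration by parts gives
$$
\mu_k(u)=\int_S\big(\alpha u^k+u^{k-1}\langle Y,\nabla u\rangle\big)dx=\int_Sh\,u^k\,dx .
$$
The coefficient of $s^2$ in $\mu_k(u+s\ell_a)$ vanishes, so $\int_Sh\,u^{k-2}\ell_a^2\,dx=0$. Summing over an orthonormal basis of vectors $a$ gives $\int_Sh\,u^{k-2}dx=0$ for all $u$. Hence $h=0$.
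\end{proof}

For the support function $h_K$ of a convex body, $Dh_K$ is the Euclidean gradient of $h_K$.

\begin{cor}\label{bodies}
Let $\nu$ be a translation invariant valuation on the convex bodies of $\R^n$. There is a continuous valuation $\mu$ on $\Lip$ with $\mu(h_K)=\nu(K)$ for all $K$ if and only if
$$
\nu(K)=c+\int_S\langle b,Dh_K\rangle\,dx+\int_S\langle A\,Dh_K,Dh_K\rangle\,dx
$$
with $c$, $b$ and $A$ as in Theorem \ref{dot}.
\end{cor}

\begin{proof}
If $\mu$ exists, then $\mu$ and $\mu(\cdot+\ell_a)$ agree on support functions. By Theorem \ref{CPTV}, $\mu$ is dot product invariant. Both implications now follow from Theorem \ref{dot}.
\end{proof}

\section{A valuation with no global Lagrangian}\label{s:counter}

We first work on $\mathrm{Lip}[0,1]$, with $\tau$-convergence defined as on the sphere. The example is a sum of small blocks. Each block takes small values on functions of moderate slope. Nevertheless, it forces any Lagrangian to be large either on a horizontal segment or on a certain steep graph.

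\subsection{Blocks}

A block is determined by a slope $q\ge1$, a depth $J\in\mathbb N$, a centre $y$, a base height $t$ and a size $s>0$. Put $s_k=10^{-k}s$ and $h_k=qs_k$. For a word $\sigma\in\{\pm1\}^k$ of length $|\sigma|=k\le J$, let
$$
y_\sigma=y+\frac14\sum_{i=1}^k\sigma_is_{i-1},\qquad I_\sigma=[y_\sigma-s_k,y_\sigma+s_k].
$$
Write $I=[y-s,y+s]$. The intervals of the two one-letter extensions of $\sigma$ are disjoint and lie within distance $0.35s_k$ of $y_\sigma$. Hence the rings $\{0.4s_k\le|x-y_\sigma|\le s_k\}$ of distinct words are disjoint.

For $1\le k\le J$ let $T_k(z)=(1-|z-t-2h_k|/h_k)^+$. These tent functions are non-zero on the disjoint intervals $(t+h_k,t+3h_k)$. The \emph{block} is the continuous valuation
$$
\beta(g)=2^{-J}\sum_{|\sigma|=J}\ \sum_{k=1}^J\sigma_kT_k(g(y_\sigma)).
$$
It vanishes unless the graph of $g$ meets the \emph{box} $I\times[t,t+qs]$.

\begin{lem}\label{block}
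We have $|\beta(g)|\le\min\{1,100L(g)/q\}$. Moreover, there are Lipschitz functions $p_1,\dots,p_J,w$ with values in $[t,t+qs]$, and disjoint Borel sets $A_1,\dots,A_J\subseteq I$, such that:
\begin{itemize}
\item[i)] $p_k=t+h_k$ outside $I$, and $\beta(p_k)-\beta(t+h_k)=1/2$;
\item[ii)] $p_k=w$ on $A_k$, and outside $A_k$ the function $p_k$ takes only the values $t+h_k$ and $t+2h_k$;
\item[iii)] $w=t$ outside $I$, and $L(w)\le10q$.
\end{itemize}
\end{lem}

\begin{proof}
The bound $|\beta|\le1$ is clear, so assume that $L=L(g)\le q/100$. For a word $\pi$ of length $k-1$, let $\beta_\pi$ be the part of $\beta(g)$ with index $k$ and with $\sigma$ extending $\pi$. The points $y_\sigma$ involved are within $7s_k$ of each other, and half of the signs $\sigma_k$ are positive. Hence $|\beta_\pi|\le2^{-|\pi|}\cdot4L/q$.

If $\beta_\pi\ne0$, then $g>t+h_k$ at one of these points. So $g>t+0.93h_k>t+3h_{k+1}$ at all of them, and $\beta_{\pi'}=0$ for every proper extension $\pi'$ of $\pi$. Thus, among the words with $\beta_\pi\ne0$, none extends another. Their weights $2^{-|\pi|}$ sum to at most $1$, and $|\beta(g)|\le4L/q$.

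For each word $\sigma$ of length $k$ with $\sigma_k=1$, let $p_k=t+2h_k$ where $|x-y_\sigma|\le0.6s_k$. Let $A_k$ be the union, over these words, of the sets $\{0.6s_k\le|x-y_\sigma|\le0.8s_k\}$. On $A_k$ let $p_k$ descend linearly to $t+h_k$, and let $p_k=t+h_k$ elsewhere. Then $\beta(p_k)=1/2$ and $\beta(t+h_k)=0$. Define $w=p_k$ on $A_k$ and $w=t$ outside the rings which contain the sets $A_k$. Interpolate linearly on the remaining parts of these rings. The slopes of $w$ are at most $2h_k/(0.2s_k)=10q$.
\end{proof}

\subsection{The valuation}

Fix $q\ge1$. For $m\ge1$ put $r_m=100^{-m}$ and $\delta_m=r_m^2$, and let $\phi_m(x)=r_m+\min_{i\in\mathbb Z}|x-2ir_m|$. The $m$-th \emph{layer} $\mathcal L_m$ consists of the blocks with slope $q$ and
$$
y\in\delta_m\mathbb Z\cap[\tfrac14,\tfrac34],\qquad t=\phi_m(y),\qquad s=\frac{\delta_m}{10q},\qquad J=\frac1{\delta_m}.
$$
It contains at least $1/(2\delta_m)$ blocks. Their boxes have width at most $\delta_m/5$ and height $\delta_m/10$. They lie in the strip $[0,1]\times[r_m,3r_m]$, and these strips are disjoint. Define
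$$
\nu_q(g)=\sum_{m\ge1}\delta_m\sum_{\beta\in\mathcal L_m}\beta(g).
$$

\begin{lem}\label{layers}
The functional $\nu_q$ is a continuous valuation, and $|\nu_q(g)|\le200L(g)(1+L(g))/q$.
\end{lem}

\begin{proof}
Divide $[0,1)$ into $1/r_m$ half-open intervals on which $\phi_m$ is affine. Two boxes of $\mathcal L_m$ with centres in the same interval are vertically separated by at least $0.9\delta_m$. So if the graph of $g$ meets $n_m$ boxes of $\mathcal L_m$, then
$$
\delta_mn_m\le r_m+2\int_{\{r_m\le g\le3r_m\}}|g'| .
$$
By Lemma \ref{block}, for every $m_0\ge1$,
$$
\sum_{m\ge m_0}\delta_m\sum_{\beta\in\mathcal L_m}|\beta(g)|\le\frac{200L(g)}q\Big(r_{m_0}+\int_{\{|g|\le3r_{m_0}\}}|g'|\Big).
$$
This gives the convergence of the series and the stated bound. If $g_i$ $\tau$-converges to $g$, then
$$
\limsup_i\int_{\{|g_i|\le3r\}}|g_i'|\le\int_{\{|g|\le4r\}}|g'| .
$$
The right hand side tends to zero with $r$, since $g'=0$ a.e.\ on $\{g=0\}$. So the tails of the series are uniformly small along the sequence, and $\nu_q$ is continuous.
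\end{proof}

For $G\in\mathrm{Lip}[0,1]$ and $j\ge1$, let $G_j(x)=2^jG(2^{-j}(1+x))$ for $x\in[0,1]$. Then $L(G_j)\le L(G)$. By Lemma \ref{layers}, the series
$$
\nu(G)=\sum_{j\ge1}\nu_{2^j}(G_j)
$$
converges uniformly on bounded sets, so $\nu$ is a continuous valuation.

To pass to the sphere, consider the meridians $\gamma_e(\theta)=(e\sin\theta,\cos\theta)$, where $e\in S^{n-2}$ and $\theta\in[0,1]$. Using the invariant probability measure on $S^{n-2}$, set
$$
\mu(u)=\int_{S^{n-2}}\nu(u\circ\gamma_e)\,de .
$$
If $u_i$ $\tau$-converges to $u$, then by Fubini's theorem $u_i\circ\gamma_e$ $\tau$-converges to $u\circ\gamma_e$ for a.e.\ $e$. By dominated convergence, $\mu$ is a continuous valuation on $\Lip$. Let $\theta(x)$ be the distance from $x$ to the pole $(0,\dots,0,1)$, and put $u_G(x)=G(\min\{\theta(x),1\})$. Then $\mu(u_G)=\nu(G)$.

\subsection{Proof of Theorem \ref{counter}}

Suppose that a Lagrangian $F$ represents $\mu$ on $\Lip$. Fix $j\ge1$ and let $q=2^j$. For $g\in\mathrm{Lip}[0,1]$, let $G\in\mathrm{Lip}[0,1]$ satisfy $G_j=g$ and be constant on each side of $[2^{-j},2^{1-j}]$. For Borel sets $A\subseteq[0,1]$ put
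$$
E_j(g,A)=\int_{\{x\,:\,2^j\theta(x)-1\in A\}}|F(x,Du_G(x))|\,dx .
$$
This is a finite measure in $A$, and it depends only on the restriction of $g$ to $A$. If $g=\tilde g$ outside a set $A\subseteq(0,1)$, then
\begin{equation}\label{diff}
|\nu_q(g)-\nu_q(\tilde g)|\le E_j(g,A)+E_j(\tilde g,A).
\end{equation}

Call a block of $\mathcal L_m$ \emph{heavy} if $E_j(z,I)\ge\delta_m/8$ for some constant function $z\in[t,t+qs]$. Call it \emph{light} otherwise.

Consider a light block and the functions of Lemma \ref{block}. Every other block takes the same value at $p_k$ as at $t+h_k$. So \eqref{diff}, with $A=\{p_k\ne t+h_k\}$, gives
$$
\frac{\delta_m}2\le E_j(w,A_k)+E_j(t+2h_k,I)+E_j(t+h_k,I)\le E_j(w,A_k)+\frac{\delta_m}4 .
$$
Summing over $k$, we obtain
\begin{equation}\label{light}
E_j(w,I)\ge J\delta_m/4=1/4 .
\end{equation}

We claim that in some layer more than half of the blocks are heavy. Otherwise every layer $\mathcal L_m$ has at least $1/(4\delta_m)$ light blocks. We then choose inductively a light block in each $\mathcal L_m$, with centre $y_m$, so that the intervals $[y_m-4r_m,y_m+4r_m]$ are disjoint. This is possible because the earlier choices exclude at most
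$$
\sum_{l<m}\Big(\frac{16r_l}{\delta_m}+1\Big)\le\frac{17}{99\,\delta_m}<\frac1{4\delta_m}
$$
centres. On the interval $I$ of each chosen block, let $g$ equal the corresponding function $w$. Extend $g$ linearly to the value $0$ at $y_m\pm4r_m$, and let $g=0$ elsewhere. Then $L(g)\le10q$, while $E_j(g,[0,1])=\infty$ by \eqref{light}. This contradiction proves the claim.

Take a layer $\mathcal L_m$ as in the claim. On the interval $I$ of each heavy block, let $g^{(j)}$ equal a constant $z$ with $E_j(z,I)\ge\delta_m/8$. Put $g^{(j)}(0)=g^{(j)}(1)=0$ and interpolate linearly. If two of these blocks have centres at distance $\Delta\ge\delta_m$, then the gap between their intervals is at least $0.8\Delta$, and their constants differ by at most $1.1\Delta$. The two outermost pieces have slope less than $1$. Hence
$$
L(g^{(j)})\le2,\qquad E_j(g^{(j)},[0,1])\ge\frac1{4\delta_m}\cdot\frac{\delta_m}8=\frac1{32}.
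$$

These bounds do not depend on $j$. There is therefore one function $G$, with $G(0)=0$ and $L(G)\le2$, such that $G_j=g^{(j)}$ for every $j$. For this function
$$
\int_S|F(x,Du_G(x))|\,dx\ge\sum_{j\ge1}E_j(g^{(j)},[0,1])=\infty .
$$
This contradicts the assumption that $F$ represents $\mu$ at $u_G$. \qed

\end{document}
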